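\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Str}{\mathrm{Str}}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uncertainty principles for determinants and Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a function on a space of matrices and its Fourier transform cannot both concentrate on sublevel sets of the determinant, however large the levels are, and we determine the order of growth of the logarithm of the best constant. The result holds for square, symmetric and hermitian matrices, for Pfaffians, and for the norm of every central simple real Jordan algebra. For the same forms we prove the theorems of Beurling and Hardy with the optimal threshold. We also show that for general polynomials no criterion in terms of dual ellipsoids is possible.
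\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $V$ be a Euclidean space of dimension $d$. Two measurable sets $S,\Sigma\subseteq V$ form a \emph{strongly annihilating pair} (\cite{HJ}) if there is a constant $K$ such that
\[
\|f\|\le K\bigl(\|f\|_{L^2(V\setminus S)}+\|\hat f\|_{L^2(V\setminus\Sigma)}\bigr),\qquad f\in L^2(V).
\]
Let $K(S,\Sigma)\le\infty$ be the best constant. Sets of finite measure have this property by the work of Amrein--Berthier \cite{AB} and Benedicks \cite{Ben}, and bounds for the constant are due to Nazarov \cite{Naz} and Jaming \cite{Jam}.

The basic examples of infinite measure are the sublevel sets $\{|P|\le A\}$ of an indefinite form $P$. Shubin--Vakilian--Wolff \cite{SVW} proved an uncertainty principle for sets that occupy a small proportion of each ball $B(x,\min(1,|x|^{-1}))$. It shows that the sublevel sets of nondegenerate quadratic forms are strongly annihilating when the levels are \emph{small}. Kovrizhkin \cite{Kov} extended the method to other radii, and Demange \cite{Dem05} treated some other homogeneous functions. The related problem of replacing $|x|^2$ in Hardy's theorem by the modulus of an indefinite quadratic form is studied in \cite{BD,Dem09}.

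This work leaves the following problem. \emph{For which forms $P$ are $\{|P|\le A\}$ and $\{|P|\le B\}$ strongly annihilating for all $A$ and $B$, and how does the constant grow?} We solve it for determinants, Pfaffians and their Jordan-theoretic relatives.

For determinants of size $n\ge3$ we know of no earlier result, even at small levels. Their sublevel sets are not thin in the sense of \cite{SVW}. Indeed, around a rank one matrix of large norm $R$, the set $\{|\det|\le A\}$ contains a ball of radius comparable to $R^{-1/(n-1)}$, which is much larger than $R^{-1}$.

\subsection{Sublevel sets of determinants}\label{ss:main}
Let $P\neq 0$ be a real form of degree $n$ on $V$, normalized by $\max_{|x|=1}|P(x)|=1$. Put
\[
\rho(x)=|P(x)|^{1/n},\qquad E_a=\{x\in V:\rho(x)\le a\}.
\]
Then $\rho(x)\le|x|$, so $E_a$ contains the ball of radius $a$ about the origin. We consider forms \emph{of symmetric type} (Definition \ref{def:sym}), whose level sets are unions of semisimple symmetric spaces. They include:
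\begin{itemize}
\item the determinant of real square, real symmetric or complex hermitian matrices;
\item the Pfaffian of real alternating matrices;
\item the generic norm of any central simple real Jordan algebra, for instance the cubic norm in $27$ variables.
\end{itemize}

Our main theorem says that the sets $E_a$ behave like the balls they contain.

\begin{theorem}[proved in \S\ref{ss:proof}]\label{thm:main}
Let $P$ be of symmetric type. There is a constant $C_n$, depending only on the degree, such that for all $a,b>0$,
\[
\tfrac12\,3^{-d/4}\,e^{ab/3}\ \le\ K(E_a,E_b)\ \le\ C_n\,e^{10ab}.
\]
\end{theorem}

For example, on $V=M_n(\R)$ with the Hilbert--Schmidt norm we have $\rho=\sqrt n\,|\det|^{1/n}$, and the upper bound reads
\[
\|f\|\le C_n\,e^{10n(AB)^{1/n}}\Bigl(\|f\|_{L^2(|\det x|>A)}+\|\hat f\|_{L^2(|\det\xi|>B)}\Bigr).
\]

\subsection{The theorems of Beurling and Hardy}
In Beurling's uniqueness theorem (\cite{Hor}) one can also replace $|x|$ by $\rho(x)$, and here we obtain the exact threshold.

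\begin{theorem}[proved in \S\ref{ss:beurling}]\label{thm:beurling}
Let $P$ be of symmetric type and $f\in L^2(V)$. If
\begin{equation}\label{eq:beurling}
\iint_{V\times V}|f(x)|^2\,|\hat f(\xi)|^2\,e^{2\lambda\rho(x)\rho(\xi)}\,dx\,d\xi<\infty
\end{equation}
for some $\lambda>1$, then $f=0$. In particular, $f=0$ if $e^{\alpha\rho^2/2}f$ and $e^{\beta\rho^2/2}\hat f$ lie in $L^2(V)$ for some $\alpha,\beta>0$ with $\alpha\beta>1$.
\end{theorem}

Since $\rho(x)\le|x|$, Gaussians show that these assertions fail for $\lambda<1$ and for $\alpha\beta<1$.

\subsection{Dual ellipsoids}
Let $\mathbb B$ be the closed unit ball. Define $\capa(S,\Sigma)$ to be the supremum of all $\lambda>0$ such that
\begin{equation}\label{eq:cap}
x_0+L\mathbb B\subseteq S,\qquad \xi_0+\lambda L^{-t}\mathbb B\subseteq\Sigma
\end{equation}
for some $L\in\GL(V)$ and $x_0,\xi_0\in V$. Gaussians show that $K$ grows at least exponentially with $\capa$ (Lemma \ref{lem:lower}). By Theorem \ref{thm:main}, this accounts for the size of $\log K$ for forms of symmetric type. One might expect dual ellipsoids to be the only obstruction for all polynomial sublevel sets. They are not.

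\begin{theorem}[proved in \S\ref{s:example}]\label{thm:example}
There are quadratic polynomial maps $Q,R:\R^8\to\R^2$ such that, for all $a,b>0$, the sets $S=\{|Q|\le a\}$ and $\Sigma=\{|R|\le b\}$ satisfy
\[
\capa(S,\Sigma)\le(4ab)^{2/3},\qquad K(S,\Sigma)=\infty .
\]
\end{theorem}

\begin{remark}
We do not settle the problem for arbitrary forms $P$, because our proof needs the commutativity established in \S\ref{ss:inv}. We also do not determine the best constant in the exponent of Theorem \ref{thm:main}, or the case $\lambda=1$ of Theorem \ref{thm:beurling}.
\end{remark}

\subsection{Strategy of the proof of the main Theorem \ref{thm:main}}
If $\hat f$ is supported in $E_b$, then $\|P(D)^kf\|\le b^{nk}\|f\|$ for every $k$. So it suffices to prove a Poincar\'e inequality for $P(D)^k$ on $E_a$ whose constant decays like $(Ca/nk)^{nk}$ (Theorem \ref{thm:poincare}).

In the variable $t=\log|P|$, the operator $P^kP(D)^k$ has constant coefficients, and these are invariant differential operators on the hypersurface $|P|=1$. This is the structure behind the Capelli identities and the functional equations of local zeta integrals (see \cite{FK,BR}). Theorems of van den Ban \cite{vdB} and Nelson \cite{Nel} let us diagonalize the coefficients simultaneously. The result is a family of scalar ordinary differential equations of order $nk$.

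The characteristic roots of these equations are unbounded, so we need an estimate that does not depend on them. We use only two facts. First, the roots lie in $n$ vertical progressions of step one. Second, a small negative power of $|P|$ is locally integrable, which makes the roots near the real axis harmless. We cancel the roots in a strip below the real axis by a rational multiplier, as one does with Blaschke products in M\"untz-type problems. The spacing of the roots bounds the cost by $C^{nk}$. No Plancherel formula is needed.

For Theorem \ref{thm:beurling} we multiply the Mellin transform by its conjugate and divide by gamma factors, which gives an entire function of exponential type. This adapts Hedenmalm's proof \cite{Hed} of Beurling's theorem on the line.

\subsection{The structure of the paper}
Section \ref{s:sym} introduces forms of symmetric type, and Section \ref{s:ode} carries out the separation of variables. Theorems \ref{thm:main} and \ref{thm:beurling} are proved in Sections \ref{s:main} and \ref{s:beurling}. Section \ref{s:example}, which is independent of the others, proves Theorem \ref{thm:example}.

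\subsection{Notation}
We write $\hat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-i\langle x,\xi\rangle}dx$ and $D=-i\partial$, so that $P(D)$ is the Fourier multiplier $P(\xi)$. A norm without subscript is an $L^2$ norm. For a polynomial $p$ in one variable and $k\ge0$, put
\begin{equation}\label{eq:pk}
p_k(z)=p(z)\,p(z+i)\cdots p\bigl(z+(k-1)i\bigr),\qquad p_0=1.
\end{equation}
On the line with coordinate $t$ we use the identity $e^{yt}D=(D+iy)e^{yt}$.

\section{Forms of symmetric type}\label{s:sym}

\subsection{Definition and examples}
Let $M=\{x\in V:|P(x)|=1\}$. By Euler's identity this is a smooth hypersurface. It is semialgebraic, so it has finitely many connected components.

\begin{definition}\label{def:sym}
The form $P$ is \emph{of symmetric type} if there is a closed connected semisimple subgroup $G\subseteq\GL(V)$ with the following properties.
\begin{enumerate}
\item $G$ preserves $P$ and is stable under transposition.
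\item Each connected component of $M$ is an orbit $G/H$, where $H$ is an open subgroup of the fixed group of an involution of $G$.
\end{enumerate}
\end{definition}

Such a group has finite center and lies in $\SL(V)$. By (1), its action on functions commutes with $P(D)$.

\begin{example}
Give each space of matrices the Hilbert--Schmidt norm. In the following cases $G$ is the image in $\GL(V)$ of the indicated group.
\begin{enumerate}
\item Let $V=M_n(\R)$, let $P$ be a multiple of $\det$, and let $\SL_n(\R)^2$ act by $x\mapsto g_1xg_2^t$. The stabilizer of $x\in M$ is the fixed group of the involution $(g_1,g_2)\mapsto(xg_2^{-t}x^{-1},\,x^tg_1^{-t}x^{-t})$.
\item Let $V$ be the space of real symmetric or alternating matrices, let $P$ be a multiple of the determinant or the Pfaffian respectively, and let the special linear group act by $x\mapsto gxg^t$. The stabilizer of $x\in M$ is the fixed group of $g\mapsto xg^{-t}x^{-1}$.
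\item For hermitian matrices, use $\SL_n(\C)$ and the conjugate transpose in (2).
\end{enumerate}
In each case the orbits in $M$ are open by a dimension count, so they are the connected components.
\end{example}

\begin{example}
Let $V$ be a central simple real Jordan algebra with trace form $\tau$ and Cartan involution $\vartheta$. Give $V$ the inner product $\tau(x,\vartheta y)$, and let $P$ be a multiple of the generic norm. We recall some standard facts (see \cite[Chapter VIII]{FK} and \cite{BR}). The identity component of the structure group $\Str(V)$ is $\R_{>0}\times G$, where $G$ is semisimple, preserves $P$ and is stable under transposition. Its orbits on $\{P\ne0\}$ are open. The quadratic representation satisfies $U_{gx}=gU_xg^\#$, where $\#$ is the adjoint for $\tau$.

It follows that the stabilizer in $G$ of $x\in M$ lies in the fixed group of the involution $g\mapsto U_x(g^\#)^{-1}U_x^{-1}$. It is open there, since $y\mapsto U_y$ is locally injective at invertible elements. Hence $P$ is of symmetric type.
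\end{example}

From now until the end of Section \ref{s:beurling}, $P$ is of symmetric type and normalized as in \S\ref{ss:main}.

\subsection{Invariant differential operators}\label{ss:inv}
The map $(t,m)\mapsto e^{t/n}m$ is a diffeomorphism from $\R\times M$ onto $\{P\neq0\}$, under which $|P|=e^t$. Lebesgue measure becomes $e^{td/n}\,dt\,dm$, where $dm$ is a smooth $G$-invariant measure on $M$. Let $\mathbb D(M)$ be the algebra of $G$-invariant differential operators on $M$. It is stable under the formal adjoint $T\mapsto T^\dagger$.

We use two published results. We apply the first to each component of $M$.

\begin{theorem}[van den Ban \cite{vdB}]\label{thm:vdB}
Let $G$ be a connected semisimple Lie group with finite center, and let $H$ be an open subgroup of the fixed group of an involution. The algebra of invariant differential operators on $G/H$ is commutative. Each formally self-adjoint element of it, with domain $C_c^\infty(G/H)$, is essentially self-adjoint in $L^2(G/H)$.
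\end{theorem}

\begin{theorem}[Nelson \cite{Nel}]\label{thm:nelson}
Let $A_1,\dots,A_r$ be commuting symmetric operators on a common dense invariant domain. If $\sum A_j^2$ is essentially self-adjoint, then the closures of the $A_j$ are self-adjoint and their spectral projections commute.
\end{theorem}

\begin{lemma}\label{lem:diag}
Let $c_1,\dots,c_n\in\mathbb D(M)$. There are a $\sigma$-finite measure space $(\Omega,\mu)$, a unitary map $\CU:L^2(M)\to L^2(\Omega)$ and measurable functions $\gamma_1,\dots,\gamma_n$ on $\Omega$ with the following property. If $q_0,\dots,q_r$ are polynomials, and $\varphi_0,\dots,\varphi_r,\psi\in L^2(M)$ satisfy $\sum_l q_l(c)\varphi_l=\psi$ in the sense of distributions, then
\[
\sum_l q_l(\gamma)\,\CU\varphi_l=\CU\psi\qquad\text{almost everywhere}.
\]
Moreover, $\CU$ carries multiplication by the sign of $P$ to multiplication by a function $\varepsilon:\Omega\to\{\pm1\}$.
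\end{lemma}

\begin{proof}
We work on one component of $M$ at a time and take the disjoint union of the resulting measure spaces. This gives the last assertion.

Apply Theorems \ref{thm:vdB} and \ref{thm:nelson} to the $2n$ operators $(c_j+c_j^\dagger)/2$ and $(c_j-c_j^\dagger)/2i$. The spectral theorem gives $\CU$ and $\gamma_j$ such that
\[
\CU c_j\chi=\gamma_j\,\CU\chi,\qquad \CU c_j^\dagger\chi=\bar\gamma_j\,\CU\chi,\qquad \chi\in C_c^\infty(M).
\]
Put $\Delta=\sum_l q_l(c)q_l(c)^\dagger$ and $w=\sum_l|q_l(\gamma)|^2$. The operator $\Delta$ is nonnegative and essentially self-adjoint. So the functions $\CU(1+\Delta)\chi=(1+w)\CU\chi$ are dense in $L^2(\Omega)$. The function
\[
(1+w)^{-1}\Bigl(\sum_l q_l(\gamma)\,\CU\varphi_l-\CU\psi\Bigr)
\]
lies in $L^2(\Omega)$. Its inner product with $(1+w)\CU\chi$ is $\sum_l\langle\varphi_l,q_l(c)^\dagger\chi\rangle-\langle\psi,\chi\rangle=0$. Hence it vanishes.
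\end{proof}

\section{Reduction to ordinary differential equations}\label{s:ode}

\subsection{The operators $P^kP(D)^k$}
The formula $\tilde f(t,m)=e^{td/2n}f(e^{t/n}m)$ defines a unitary map from $L^2(V)$ onto $L^2(\R\times M)$. We use it to transport differential operators from $\{P\ne0\}$ to $\R\times M$.

\begin{lemma}\label{lem:capelli}
There is a monic polynomial $p(z)=z^n+c_1z^{n-1}+\dots+c_n$ with $c_j\in\mathbb D(M)$ such that
\[
P^k\,P(D)^k=n^{nk}\,p_k(D_t),\qquad k\ge1 .
\]
\end{lemma}

\begin{proof}
The operator $P\cdot P(D)$ has order $n$ and commutes with dilations, which become translations in $t$. So it has a unique expression $\sum_{j=0}^n c_j'D_t^{n-j}$, where $c'_j$ is a differential operator of order at most $j$ on $M$. It also commutes with $G$, so $c_j'\in\mathbb D(M)$.

The function $c_0'$ is the value of the principal symbol at the covector $dt=dP/P$. That is,
\[
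c_0'=P(\nabla P)/P^{n-1}.
\]
This rational function is invariant under $\R_{>0}\times G$, which has an open orbit, so it is constant. Let $x_0$ be a unit vector with $|P(x_0)|=1$. It is an extremum of $P$ on the sphere, so Euler's identity gives $\nabla P(x_0)=nP(x_0)x_0$. Hence $c_0'=n^nP(x_0)^2=n^n$. This proves the case $k=1$, with $c_j=n^{-n}c_j'$.

Multiplication by $P$ is multiplication by $\pm e^t$, with a locally constant sign. It commutes with the $c_j$. Therefore
\[
P^kP(D)^k=P^{k-1}\,n^np(D_t)\,P(D)^{k-1}=n^n\,p\bigl(D_t+(k-1)i\bigr)\,P^{k-1}P(D)^{k-1},
\]
and the lemma follows by induction.
\end{proof}

\subsection{Separation of variables}
Apply Lemma \ref{lem:diag} to the coefficients $c_j$ of $p$. For $\omega\in\Omega$ and $f\in L^2(V)$, put
\[
p^\omega(z)=z^n+\gamma_1(\omega)z^{n-1}+\dots+\gamma_n(\omega),\qquad f_\omega(t)=\bigl((1\otimes\CU)\tilde f\bigr)(t,\omega).
\]
For every measurable function $w\ge0$ on $(0,\infty)$ we have
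\begin{equation}\label{eq:plancherel}
\|w(|P|)f\|^2=\int_\Omega\|w(e^t)f_\omega\|^2\,d\mu(\omega).
\end{equation}

\begin{proposition}\label{prop:ode}
Suppose that $f$ and $g=P(D)^kf$ lie in $L^2(V)$. Then for almost every $\omega$,
\[
p^\omega_k(D)f_\omega=\varepsilon(\omega)^k\,n^{-nk}\,e^{kt}g_\omega
\]
in the sense of distributions on $\R$.
\end{proposition}

\begin{proof}
Write $p_k(z)=\sum_l q_l(c)z^l$. By Lemma \ref{lem:capelli},
\[
\sum_l q_l(c)D_t^l\tilde f=(\operatorname{sgn}P)^k\,n^{-nk}e^{kt}\tilde g
\]
as distributions on $\R\times M$. Integrate in $t$ against a test function $\chi\in C_c^\infty(\R)$. We obtain an equation $\sum_l q_l(c)\varphi_l=\psi$ on $M$, in which $\psi$ and $\varphi_l=\int\tilde f(t,\cdot)\,(-D)^l\chi(t)\,dt$ lie in $L^2(M)$. By Lemma \ref{lem:diag}, the asserted equation holds when tested against $\chi$, for $\omega$ outside a null set. Now let $\chi$ run through a countable dense subset of $C_c^\infty(\R)$.
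\end{proof}

\section{A Poincar\'e inequality and the proof of the main theorem}\label{s:main}

\subsection{An estimate on the line}
For $y\in\R$, let $L^2_y$ be the space of functions on $\R$ with $|u|_y:=\|e^{-yt}u\|<\infty$. Define the \emph{depth} of $\zeta\in\C$ to be $\delta(\zeta)=-\Im\zeta$, so that $|e^{i\zeta t}|=e^{\delta(\zeta)t}$. The operator $D-\zeta$ has the two fundamental solutions
\[
e_\zeta^+=i\,\mathbf 1_{t>0}\,e^{i\zeta t},\qquad e_\zeta^-=-i\,\mathbf 1_{t<0}\,e^{i\zeta t}.
\]
By Young's inequality, convolution with $e_\zeta^+$ is bounded on $L^2_y$ if $\delta(\zeta)<y$, and convolution with $e^-_\zeta$ is bounded on $L^2_y$ if $\delta(\zeta)>y$. In both cases the norm is at most $|y-\delta(\zeta)|^{-1}$, and the Fourier transform of $e^{-yt}u$ is multiplied by $(\tau-iy-\zeta)^{-1}$.

The constants in the next lemma do not depend on the polynomial $p$.

\begin{lemma}\label{lem:line}
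Let $p\in\C[z]$ be monic of degree $n$, let $k\ge1$, and let $0<\sigma\le\frac12$. Suppose that $v\in L^2_0\cap L^2_\sigma$ and that $h=p_k(D)v$ lies in $L^2_\sigma\cap L^2_k$. Then
\[
\|v\|_{L^2(-\infty,0)}\le\Bigl(\frac{k(2e)^k}{\sigma}\Bigr)^{n}\Bigl(\|v\|_{L^2(0,\infty)}+2^nk^{-nk}\,|h|_k\Bigr).
\]
\end{lemma}

\begin{proof}
Call a root $\zeta$ of $p_k$ \emph{inner} if $\sigma\le\delta(\zeta)<2k$, and for such a root put $\zeta^*=\Re\zeta-2ki$. Counting roots with multiplicity, define
\[
\Phi(z)=\prod_{\zeta\text{ inner}}\frac{z-\zeta}{z-\zeta^*},\qquad r(z)=\frac{p_k(z)}{\Phi(z)}.
\]
Let $\Phi(D)$ be the product of the operators $u\mapsto u+(\zeta^*-\zeta)\,e^-_{\zeta^*}*u$. For $y<2k$ it is bounded on $L^2_y$, where it acts by the multiplier $\Phi(\tau-iy)$. It preserves the property of being supported in $(-\infty,0]$.

\emph{Step 1: bounds for $\Phi$.} For an inner root we have $|k-\delta(\zeta)|\le k$. Hence
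\begin{equation}\label{eq:upper}
|\Phi(\tau-ik)|\le1,\qquad\tau\in\R.
\end{equation}
On the real axis, the factor attached to $\zeta$ has modulus at least $\delta(\zeta)/2k$. By \eqref{eq:pk}, the roots of $p_k$ form $n$ progressions $z_j,\,z_j-i,\,\dots,\,z_j-(k-1)i$. The inner roots in one progression number at most $k$, and their successive depths are at least $\sigma,\sigma+1,\dots$. Each of the numbers $(\sigma+l)/2k$ with $0\le l<k$ is less than $1$. So the contribution of one progression is at least
\[
\prod_{l=0}^{k-1}\frac{\sigma+l}{2k}\ \ge\ \frac{\sigma\,(k-1)!}{(2k)^k}\ \ge\ \frac{\sigma}{k(2e)^k}.
\]
Therefore
\begin{equation}\label{eq:lower}
|\Phi(\tau)|\ge\Bigl(\frac{\sigma}{k(2e)^k}\Bigr)^n,\qquad\tau\in\R.
\end{equation}

\emph{Step 2: the function $w=\Phi(D)v$ is small in $L^2_k$.} We have $w\in L^2_\sigma$ and $r(D)w=h$. The polynomial $r$ is monic of degree $nk$, and each of its roots has depth less than $\sigma$ or at least $2k$. Convolve $h$ successively with $e^+_\zeta$ for the roots of the first kind, and with $e^-_\zeta$ for those of the second kind. This gives $w'\in L^2_\sigma\cap L^2_k$ with
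\[
r(D)w'=h,\qquad |w'|_k\le(k-\sigma)^{-nk}|h|_k .
\]
The difference $w-w'$ is an exponential polynomial lying in $L^2_\sigma$, so it is zero. Since $(1-\frac1{2k})^k\ge\frac12$, we obtain
\begin{equation}\label{eq:w}
|w|_k\le2^nk^{-nk}|h|_k .
\end{equation}

\emph{Step 3: conclusion.} Write $v=v_-+v_+$, where $v_\pm$ is the restriction of $v$ to $\pm t>0$. The function $\Phi(D)v_-=w-\Phi(D)v_+$ is supported in $(-\infty,0]$, where $e^{-kt}\ge1$. By \eqref{eq:upper},
\[
\|\Phi(D)v_-\|\le|\Phi(D)v_-|_k\le|w|_k+|v_+|_k\le|w|_k+\|v_+\|.
\]
Bound the left side from below by \eqref{eq:lower}, and the right side from above by \eqref{eq:w}.
\end{proof}

\subsection{The Poincar\'e inequality}

\begin{theorem}\label{thm:poincare}
Let $k\ge1$, $N=nk$ and $a>0$. If $f$ and $P(D)^kf$ lie in $L^2(V)$, then
\[
\|f\|_{L^2(E_a)}\le(4N)^n(2e)^N\Bigl(\|f\|_{L^2(V\setminus E_a)}+2^n\Bigl(\frac aN\Bigr)^N\|P(D)^kf\|\Bigr).
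\]
\end{theorem}

\begin{proof}
By a dilation we may assume that $a=1$. Functions with $\hat f\in C_c^\infty(V)$ are dense for the graph norm of $P(D)^k$, so we may also assume that $f$ is a Schwartz function. Put $g=P(D)^kf$ and $\sigma=1/(4n)$.

We claim that $|P|^{-\sigma}f\in L^2(V)$. Choose orthonormal coordinates in which $|P(e_1)|=1$. For fixed $x_2,\dots,x_d$ we have $|P|=\prod_{j=1}^n|x_1-r_j|$ with $r_j\in\C$. For every interval $I$ of length one, H\"older's inequality gives
\[
\int_I|P|^{-2\sigma}dx_1\le\prod_j\Bigl(\int_I|x_1-r_j|^{-1/2}dx_1\Bigr)^{1/n}\le2\sqrt2 .
\]
So the integrals of $|P|^{-2\sigma}$ over unit coordinate cubes are bounded, and the claim follows.

The functions $f$, $|P|^{-\sigma}f$, $g$ and $|P|^{k-\sigma}g$ are now all square integrable. By \eqref{eq:plancherel} and Proposition \ref{prop:ode}, for almost every $\omega$ the function $v=f_\omega$ satisfies the hypotheses of Lemma \ref{lem:line} for $p=p^\omega$, and $|h|_k=n^{-N}\|g_\omega\|$. Thus
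\[
\|f_\omega\|_{L^2(-\infty,0)}\le(4N)^n(2e)^N\bigl(\|f_\omega\|_{L^2(0,\infty)}+2^nN^{-N}\|g_\omega\|\bigr).
\]
Take the norm in $L^2(\Omega)$ and use \eqref{eq:plancherel} again.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{ss:proof}
Since $\capa(E_a,E_b)\ge ab$, the lower bound is a special case of the following lemma.

\begin{lemma}\label{lem:lower}
If \eqref{eq:cap} holds, then $K(S,\Sigma)\ge\frac12\,3^{-d/4}e^{\lambda/3}$.
\end{lemma}

\begin{proof}
After a translation, a modulation and a linear change of variables, both sets contain the ball of radius $\sqrt\lambda$ about the origin. The Gaussian $f=\hat f=e^{-|x|^2/2}$ satisfies
\[
\int_{|x|^2>\lambda}|f|^2\le e^{-2\lambda/3}\int e^{-|x|^2/3}dx=3^{d/2}e^{-2\lambda/3}\|f\|^2 .\qedhere
\]
\end{proof}

We turn to the upper bound. Choose $N_0=N_0(n)\ge1$ such that $(8N)^n(0.94)^N\le\frac12$ for all $N\ge N_0$. Let $N=nk$ be the least multiple of $n$ with $N\ge5.8\,ab+N_0$. Then $2e\,ab/N\le0.94$.

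Suppose first that $\hat f$ vanishes outside $E_b$. Then $\|P(D)^kf\|\le b^N\|f\|$, and Theorem \ref{thm:poincare} gives
\[
\|f\|_{L^2(E_a)}\le(4N)^n(2e)^N\|f\|_{L^2(V\setminus E_a)}+(8N)^n\Bigl(\frac{2e\,ab}{N}\Bigr)^N\|f\|.
\]
The last term is at most $\frac12\|f\|$. Hence
\[
\|f\|\le K_0\,\|f\|_{L^2(V\setminus E_a)},\qquad K_0=2+2(4N)^n(2e)^N .
\]

For general $f$, write $f=f_1+f_2$ with $\hat f_1=\mathbf 1_{E_b}\hat f$. Then
\[
\|f\|\le K_0\|f_1\|_{L^2(V\setminus E_a)}+\|f_2\|\le K_0\|f\|_{L^2(V\setminus E_a)}+(K_0+1)\|\hat f\|_{L^2(V\setminus E_b)} .
\]
Finally, $N\le5.8\,ab+N_0+n$ and $5.8\log(2e)<9.9$, so $K_0+1\le C_ne^{10ab}$. This proves Theorem \ref{thm:main}.\qed

\section{Beurling's theorem}\label{s:beurling}

\subsection{A uniqueness lemma on the line}

\begin{lemma}\label{lem:unique}
Let $p(z)=\prod_{j=1}^n(z-z_j)$ and $v\in L^2(\R)$, and put $h_k=e^{-kt}p_k(D)v$. Suppose that $\|e^{kt}v\|\le A_k$ and $\|h_k\|\le B_k$ for all $k\ge0$. Suppose also that, for some $C>0$ and $0<\theta<1$,
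\[
A_k\le CA_{k+1},\qquad B_k\le CB_{k+1},\qquad A_kB_k\le C\,\theta^k\,k!^{\,n}.
\]
Then $v=0$.
\end{lemma}

\begin{proof}
Constants may depend on $p$ and $v$, but not on $k$. Write $\CL u(z)=\int u(t)e^{-izt}dt$. Since $e^{kt}v\in L^2$ for all $k\ge0$, the function $\CL v$ is holomorphic for $\Im z>0$.

The same holds for $\CL h_k$, which we define by splitting $h_k$ with a smooth cutoff. On the part supported in $t\le1$ we use $h_k\in L^2$. On the part supported in $t\ge0$ we integrate by parts to remove the derivatives from $v$. We then have
\[
\CL h_k(z)=p_k(z-ik)\,\CL v(z-ik),\qquad\Im z>k .
\]

Put $\boldsymbol\Gamma(z)=\prod_j\Gamma(-i(z-z_j))$, so that $\boldsymbol\Gamma(z+ik)=(-i)^{nk}p_k(z)\boldsymbol\Gamma(z)$. The function $\Theta=\CL v/\boldsymbol\Gamma$ satisfies
\begin{equation}\label{eq:theta}
\Theta(z-ik)=(-i)^{nk}\,\CL h_k(z)/\boldsymbol\Gamma(z).
\end{equation}
The right side is holomorphic for $\Im z>0$. As $k$ is arbitrary, $\Theta$ extends to an entire function.

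Let $z$ lie in the strip $\frac12\le\Im z\le\frac32$, and let $k\ge2$. By the Cauchy--Schwarz inequality,
\[
|\CL v(z+i(k-2))|\le C(A_{k-2}+A_k)\le CA_k .
\]
Using the identity $h_k=e^{-2t}p_2(D)h_{k-2}$ for the part supported in $t\ge0$, we similarly get
\[
|\CL h_k(z)|\le C(1+|z|)^{2n}(B_{k-2}+B_k)\le C(1+|z|)^{2n}B_k .
\]
Using $h_1=e^{-t}p(D)v$ and $e^tv\in L^2$ in the same way gives $|\CL h_1(z)|\le C(1+|z|)^n$. Stirling's formula and the relation $\Gamma(w+1)=w\Gamma(w)$ give
\[
|\boldsymbol\Gamma(z)|^{-1}\le Ce^{2n|\Re z|},\qquad|\boldsymbol\Gamma(z+i(k-2))|^{-1}\le Ck^C\,k!^{-n}\,e^{2n|\Re z|}.
\]

Now consider the entire function $F(Z)=\Theta(Z)\,\overline{\Theta(\bar Z)}$. If $Z=z+i(k-2)$ with $z$ in the strip, then $\bar Z=z'-ik$, where $z'=\bar z+2i$ is also in the strip. By \eqref{eq:theta} and the bounds above,
\[
|F(Z)|\le Ck^C\,\frac{A_kB_k}{k!^{\,n}}\,e^{C|\Re Z|}\le Ck^C\theta^k\,e^{C|\Re Z|}.
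\]
This covers the region $\Im Z\ge\frac12$, and hence $\Im Z\le-\frac12$, because $F(\bar Z)=\overline{F(Z)}$. The remaining strip is covered by \eqref{eq:theta} with $k=1$. So for some $c>0$,
\[
|F(Z)|\le Ce^{C|\Re Z|-c|\Im Z|},\qquad Z\in\C .
\]

The function $y\mapsto F(iy)$ therefore has exponential type and decays exponentially on $\R$. Its Fourier transform is compactly supported, by the Paley--Wiener theorem, and is also real analytic. Hence $F=0$. It follows that $\Theta=0$ and $v=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:beurling}}\label{ss:beurling}
Suppose that $f\ne0$ satisfies \eqref{eq:beurling}. Put $m_k=\|P^kf\|$ and $m_k'=\|P^k\hat f\|$. These numbers are positive. Since $(\lambda r)^{nk}\le(nk)!\,e^{\lambda r}$ for $r\ge0$, we have
\[
m_km_k'\le C\lambda^{-nk}(nk)!\le C\lambda^{-nk}n^{nk}k!^{\,n}.
\]
In particular they are finite. Both sequences are logarithmically convex, so $m_k\le Cm_{k+1}$ and $m_k'\le Cm'_{k+1}$.

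By \eqref{eq:plancherel}, the function
\[
\omega\longmapsto\sum_{k\ge0}\frac1{(k+1)^2}\Bigl(\frac{\|e^{kt}f_\omega\|^2}{m_k^2}+\frac{\|(P(D)^kf)_\omega\|^2}{m_k'^{\,2}}\Bigr)
\]
is integrable, and hence finite almost everywhere. By Proposition \ref{prop:ode}, for almost every $\omega$ we may apply Lemma \ref{lem:unique} to $v=f_\omega$ and $p=p^\omega$, with
\[
A_k=C_\omega(k+1)m_k,\qquad B_k=C_\omega(k+1)n^{-nk}m_k',\qquad\lambda^{-n}<\theta<1 .
\]
Thus $f_\omega=0$ for almost every $\omega$, a contradiction.

The second assertion follows from the inequality $2\sqrt{\alpha\beta}\,\rho(x)\rho(\xi)\le\alpha\rho(x)^2+\beta\rho(\xi)^2$.\qed

\section{A pair without large dual ellipsoids}\label{s:example}

\subsection{The maps $Q$ and $R$}
Write $x=(u,y,h)\in\R^2\times M_2(\R)\times\R^2$, with dual variable $\xi=(\zeta,\eta,\theta)$. Define
\begin{align*}
Q_1&=u_1-y_{11}h_1-y_{12}h_2,& R_1&=\theta_1+\eta_{22}\zeta_1-\eta_{12}\zeta_2,\\
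Q_2&=u_2-y_{21}h_1-y_{22}h_2,& R_2&=\theta_2-\eta_{21}\zeta_1+\eta_{11}\zeta_2 .
\end{align*}
Let $S=\{|Q|\le a\}$ and $\Sigma=\{|R|\le b\}$. Theorem \ref{thm:example} follows from the next two propositions.

\subsection{The bound for the capacity}

\begin{proposition}
If \eqref{eq:cap} holds for $(S,\Sigma)$, then $\lambda^3\le16a^2b^2$.
\end{proposition}

\begin{proof}
Let $Q_j''$ and $R_j''$ be the constant Hessian matrices. For a coordinate $s$, let $\mathbf e_s$ be the corresponding basis vector, which we identify with that of the dual coordinate. Direct computation gives
\[
Q_2''\,\nabla R_2=-\mathbf e_{y_{22}}+\zeta_1\mathbf e_{h_1},\qquad R_1''\,Q_2''\,\nabla R_2=-\mathbf e_{u_1}.
\]
Hence $\nabla Q_1(x_0)^t\,R_1''\,Q_2''\,\nabla R_2(\xi_0)=-1$ for all $x_0$ and $\xi_0$. We rewrite this as
\[
\bigl(L^t\nabla Q_1(x_0)\bigr)^t\,\bigl(L^{-1}R_1''L^{-t}\bigr)\,\bigl(L^tQ_2''L\bigr)\,\bigl(L^{-1}\nabla R_2(\xi_0)\bigr)=-1 .
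\]

If a real polynomial of degree at most two is bounded by $a$ on $\mathbb B$, then its gradient at $0$ has norm at most $a$, and its Hessian has operator norm at most $4a$. Apply this to $Q_j(x_0+Lx)$, and likewise to $R_j(\xi_0+\lambda L^{-t}\xi)$ with the bound $b$. We get
\[
1\le a\cdot\frac{4b}{\lambda^2}\cdot4a\cdot\frac b\lambda .\qedhere
\]
\end{proof}

\subsection{Concentrating functions}

\begin{proposition}
We have $K(S,\Sigma)=\infty$.
\end{proposition}

\begin{proof}
Take the Fourier transform in $u$ only, so that $u_j$ becomes $i\partial_{\zeta_j}$ and $D_{u_j}$ becomes $\zeta_j$. The operators $Q_j(x)$ and $R_j(D)$ become first order operators in $(\zeta,y,h)$.

Put $\phi=\det y-\zeta^tyh$. Then $-\partial_\zeta\phi=yh$, $\partial_h\phi=-y^t\zeta$, and
\[
\partial_y\phi=\begin{pmatrix}y_{22}-\zeta_1h_1&-y_{21}-\zeta_1h_2\\-y_{12}-\zeta_2h_1&y_{11}-\zeta_2h_2\end{pmatrix}.
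\]
Substitution shows that $R_j(\zeta,\partial_y\phi,\partial_h\phi)=0$ for $j=1,2$. Consequently
\begin{align*}
e^{-i\phi}\,Q_j(x)\,e^{i\phi}&=i\partial_{\zeta_j},\\
e^{-i\phi}R_1(D)\,e^{i\phi}&=D_{h_1}+\zeta_1D_{y_{22}}-\zeta_2D_{y_{12}},\\
e^{-i\phi}R_2(D)\,e^{i\phi}&=D_{h_2}-\zeta_1D_{y_{21}}+\zeta_2D_{y_{11}} .
\end{align*}

Fix a nonzero $\chi\in C_c^\infty(\R^8)$. For $T>0$, let $f_T$ be the function whose partial Fourier transform is $e^{i\phi}\chi(\zeta/T,\,y/T^2,\,h/T)$. The formulas above give
\[
\|Q_jf_T\|+\|R_j\hat f_T\|\le CT^{-1}\|f_T\| .
\]
By Chebyshev's inequality,
\[
\|f_T\|_{L^2(\R^8\setminus S)}+\|\hat f_T\|_{L^2(\R^8\setminus\Sigma)}\le C\,(a^{-1}+b^{-1})\,T^{-1}\|f_T\| .
\]
Letting $T\to\infty$ proves the proposition.
\end{proof}

\begin{thebibliography}{SVW98}

\bibitem[AB77]{AB} W.~O. Amrein and A.~M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. 24 (1977), 258--267.

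\bibitem[vdB87]{vdB} E.~P. van den Ban, \emph{Invariant differential operators on a semisimple symmetric space and finite multiplicities in a Plancherel formula}, Ark. Mat. 25 (1987), 175--187.

\bibitem[Ben85]{Ben} M. Benedicks, \emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure}, J. Math. Anal. Appl. 106 (1985), 180--183.

\bibitem[BD06]{BD} A. Bonami and B. Demange, \emph{A survey on uncertainty principles related to quadratic forms}, Collect. Math., Vol. Extra (2006), 1--36.

\bibitem[BR05]{BR} N. Bopp and H. Rubenthaler, \emph{Local zeta functions attached to the minimal spherical series for a class of symmetric spaces}, Mem. Amer. Math. Soc. 174 (2005), no. 821.

\bibitem[Dem05]{Dem05} B. Demange, \emph{In\'egalit\'es d'incertitude associ\'ees \`a des fonctions homog\`enes}, C. R. Math. Acad. Sci. Paris 340 (2005), 709--714.

\bibitem[Dem09]{Dem09} B. Demange, \emph{Uncertainty principles associated to non-degenerate quadratic forms}, M\'em. Soc. Math. Fr. 119 (2009).

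\bibitem[FK94]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[HJ94]{HJ} V. Havin and B. J\"oricke, \emph{The uncertainty principle in harmonic analysis}, Springer, 1994.

\bibitem[Hed12]{Hed} H. Hedenmalm, \emph{Heisenberg's uncertainty principle in the sense of Beurling}, J. Anal. Math. 118 (2012), 691--702.

\bibitem[H\"or91]{Hor} L. H\"ormander, \emph{A uniqueness theorem of Beurling for Fourier transform pairs}, Ark. Mat. 29 (1991), 237--240.

\bibitem[Jam07]{Jam} P. Jaming, \emph{Nazarov's uncertainty principles in higher dimension}, J. Approx. Theory 149 (2007), 30--41.

\bibitem[Kov02]{Kov} O. Kovrizhkin, \emph{The uncertainty principle for certain densities}, arXiv:math/0212151.

\bibitem[Naz93]{Naz} F.~L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz 5 (1993), no. 4, 3--66.

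\bibitem[Nel59]{Nel} E. Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959), 572--615.

\bibitem[SVW98]{SVW} C. Shubin, R. Vakilian and T. Wolff, \emph{Some harmonic analysis questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. 8 (1998), 932--964.

\end{thebibliography}

\end{document}
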